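# Deciding Almost-Sure Termination of Probabilistic Loops with Polynomial Guards

Claude

*Autonomous unpublished manuscript*

**Abstract.** A modular proof of almost-sure termination combines facts about a loop body with a side condition. Side conditions that can be checked automatically, such as the existence of a linear descent supermartingale, are only sufficient. We give a side condition that is necessary, sufficient and decidable for a large class of loops.

The guard may be any Boolean combination of polynomial inequalities, in any number of real variables. The body may contain nested loops. Its net effect must be a linear map whose eigenvalues have real powers, plus noise with a Gaussian component. The noise may be degenerate, and its mean and scale may depend polynomially on deterministic variables. Without the Gaussian component the problem is undecidable.

Our main tool is an effective form of Wiener's test. It decides whether a process driven by such noise visits a semialgebraic set infinitely often, including the critical cases.

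## 1 Introduction

***Probabilistic programs.*** Many probabilistic programs repeatedly apply a linear map to their state and perturb it with noise. Random walks, filters and sampled control systems have this form. Their exit conditions often compare distances or energies, and are then non-linear.

***Termination problems.*** A program is *almost-surely (a.s.) terminating* if it halts with probability 1. For general programs this property is $\Pi^0_2$-complete [13]. It is most delicate when the expected running time is infinite, as for a planar random walk waiting to enter a disc.

***Modular approaches.*** Ferrer Fioriti and Hermanns [6] proposed to verify nested loops one at a time. Huang, Fu, Chatterjee and Goharshady [10] showed that their rule is unsound. They repaired it with *descent supermartingales* (DSMs), whose linear form can be found by linear programming, and asked for further modular rules and for non-linear algorithms. Behind both requests lies one question: can a side condition be exact and still be checked by an algorithm? Complete proof rules exist [17], but they do not say how to find a certificate, and polynomial templates lose completeness [15].

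***Decision procedures.*** Without randomness, termination over the reals is decidable for triangular loops with arbitrary polynomial guards [7]. With randomness, the exact results that we know of require linear guards [9, 20] or a bounded exit region [15]. For general polynomial guards only sufficient conditions were available [21].

***Our contributions.***

1. We describe loop bodies by *summaries*, which are computed bottom-up through sequences and inner loops. From a guard and a summary we compute a side condition that is *equivalent* to a.s. termination (Theorem 1). In particular, a.s. termination of
$$\textbf{while } G(x) \textbf{ do } x:=Ax+b+\mathcal N(0,\Sigma)\textbf{ od}$$
is decidable for every polynomial guard $G$, every $A$ with real eigenvalues and every covariance $\Sigma$.
2. We show that the problem becomes undecidable for purely discrete noise (Theorem 2).
3. We prove a geometric criterion for the recurrence of semialgebraic sets (Theorem 3). It replaces the series of capacities in Wiener's test by a dimension condition on one computable set.

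## 2 Preliminaries

The letters $c,C$ denote positive constants and $\theta$ a constant in $(0,1)$. They may change between occurrences. We write $a\asymp b$ if $cb\le a\le Cb$, and use the positive semidefinite order $\preceq$ for symmetric matrices. The space $\mathbb R^0$ is a point of volume 1.

### 2.1 Noise

**Definition 1 (Noise).** Let $\Sigma\succeq0$. A *noise of scale* $\Sigma$ is a random vector distributed as $g+h$, where $g\sim\mathcal N(0,\Sigma)$, and $h$ is independent of $g$, has mean zero, and satisfies
$$\|\ell^Th\|_p\le\kappa_p\sqrt{\ell^T\Sigma\ell}\qquad\text{for all vectors }\ell\text{ and all integers }p\ge2.$$
A family of noises is *uniform* if its members share the constants $\kappa_p$.

Any centred distribution with all moments finite becomes a noise once an arbitrarily small Gaussian with the same span is added. Constants below may depend on the $\kappa_p$.

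**Lemma 1.** Let $\eta$ be a noise of scale $\Sigma$.

(a) $M\eta$ is a noise of scale $M\Sigma M^T$. Scales add under independent sums of uniform noises, with constants that do not depend on the number of summands.

(b) If $0\preceq\Sigma'\preceq\Sigma$, then $\eta$ has an independent $\mathcal N(0,\Sigma')$ summand.

(c) $\mathbb P(|\ell^T\eta|>t\sqrt{\ell^T\Sigma\ell})\le C_qt^{-q}$ for every $q$.

(d) If $\Sigma\asymp\Gamma\succ0$, the density of $\Gamma^{-1/2}\eta$ at $v$ is at most $C_q(1+|v|)^{-q}$ for every $q$. It is at least $c_K$ for $|v|\le K$.

*Proof.* For (a), independent centred variables satisfy $\|\sum h_i\|_p^2\le C_p\sum\|h_i\|_p^2$, by the Marcinkiewicz–Zygmund and Minkowski inequalities. For (b), split $g$. Part (c) is Markov's inequality. For (d), take $\Gamma=\mathrm{Id}$. The density is $\mathbb E\,\gamma(v-h)$, where $\gamma$ is the density of $g$. The upper bound follows by separating the event $|h|\ge|v|/2$, and the lower bound from $\mathbb P(|h|\le C)\ge1/2$. ∎

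### 2.2 Semialgebraic Sets

A set is *semialgebraic* if it is defined by a Boolean combination of polynomial inequalities. A function or a family of sets is semialgebraic if its graph is. We use the following standard facts [2, 3].

- **(A1)** Sets that are first-order definable over $(\mathbb R,+,\cdot,<)$ are effectively semialgebraic. From the non-empty members of a semialgebraic family one can effectively choose points semialgebraically.
- **(A2)** The members of a semialgebraic family have a computably bounded number of connected components.
- **(A3)** A semialgebraic set has positive volume iff it has non-empty interior. If its dimension is $j$, it contains a smooth $j$-dimensional submanifold.
- **(A4)** For large $n$, a semialgebraic function $f(n)$ is either zero, or smooth with $f(n)\sim\alpha n^a$ and $nf'(n)/f(n)\to a$, for some $\alpha\ne0$ and $a\in\mathbb Q$.

We also need two inequalities. If a polynomial $p$ on $\mathbb R^j$ has degree at most $t\ge1$ and a coefficient of modulus at least 1, then the inequality of Brudnyi and Ganzburg [4] gives, for $K\ge1$,
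$$\operatorname{vol}\{v\in[-K,K]^j:|p(v)|\le\delta\}\le C_{j,t}K^j\delta^{1/t}.\tag{1}$$
If a univariate polynomial $\pi$ has degree less than $r$, then for integers $m$ and $J\ge r$,
$$\max_{m\le t\le m+2J}|\pi(t)|\le\frac{C_r}J\sum_{m<j\le m+J}|\pi(j)|.\tag{2}$$
To prove (2), interpolate at $r$ integers spaced $\lfloor J/r\rfloor$ apart, and average over $\lfloor J/r\rfloor$ disjoint choices of these integers.

### 2.3 Programs

We use the while-language of [10] with real-valued variables and without non-deterministic choice. A *guard* is a Boolean combination of polynomial inequalities with rational coefficients. We abbreviate a loop with a local counter by **for** $i=1..t$ **do** $P$ **od**.

## 3 Problem Statement

We separate deterministic *control variables* $d\in\mathbb R^{e_1}$ from *data variables* $x\in\mathbb R^{e_2}$.

**Definition 2 (Summary).** A *summary* $(B,A,\mu,\Sigma)$ consists of rational square matrices $B,A$, a vector $\mu(d)$ and a symmetric matrix $\Sigma(d)$. The entries of $\mu$ and $\Sigma$ are polynomials with rational coefficients.

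A program *has this summary on* $I\subseteq\mathbb R^{e_1}$ if, from every state $(d,x)$ with $d\in I$, it terminates a.s. in the state
$$(Bd,\ Ax+\mu(d)+\eta_d),$$
where $(\eta_d)_{d\in I}$ is a uniform family of noises of scales $\Sigma(d)$. The summary is *solvable* if every eigenvalue of $A$ and of $B$ has a positive integer power that is real.

Triangular matrices are solvable. Affine updates of $d$, and the triangular weakly non-linear updates of [7], are also covered. One introduces control variables for the constant 1 and finitely many monomials, and records their meaning in $I$.

**Lemma 2 (Computing summaries).**

1. The assignment $d:=Bd$ has summary $(B,\mathrm{Id},0,0)$. If $\xi$ is a noise of rational scale $\Sigma_0$ and $M(d)$ is polynomial, then $x:=Ax+\mu(d)+M(d)\xi$ has summary $(\mathrm{Id},A,\mu,M\Sigma_0M^T)$.
2. Let $P_1$ and $P_2$ have summaries $(B_i,A_i,\mu_i,\Sigma_i)$ on $I$ and $B_1I$ respectively. Then $P_1;P_2$ has the following summary on $I$:
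$$(B_2B_1,\ A_2A_1,\ A_2\mu_1+\mu_2\circ B_1,\ A_2\Sigma_1A_2^T+\Sigma_2\circ B_1).$$
3. Let $t(d)$ be a polynomial with non-negative integer values on $I$. Let $P$ have summary $(\mathrm{Id},\mathrm{Id},\mu(d,i),\Sigma(d,i))$ for $d\in I$ and $i=1,\dots,t(d)$. Then **for** $i=1..t(d)$ **do** $P$ **od** has summary $(\mathrm{Id},\mathrm{Id},\sum_i\mu,\sum_i\Sigma)$.
4. Let $P$ be any a.s. terminating program whose only effect is to add to $x$ a vector $\zeta$ of fixed law, with rational mean $\mu$ and all moments finite. If $\zeta-\mu$ lies a.s. in the range of a rational $\Sigma\succeq0$, then $P;\,x:=x+\mathcal N(0,\Sigma)$ has summary $(\mathrm{Id},\mathrm{Id},\mu,\Sigma)$.

*Proof.* Apply Definition 1 and Lemma 1(a). In (3), the sums are polynomials in $d$ by the formulas for sums of powers. ∎

Rule (4) treats probabilistic branches and unbounded inner loops as black boxes. Our main result is the following.

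**Theorem 1 (A complete modular rule).** From a guard $G(d,x)$ and a solvable summary $(B,A,\mu,\Sigma)$ one can compute a quantifier-free formula $\Theta(d,x)$ with the following property. Let $BI\subseteq I$, and let $P$ have this summary on $I$. Then
$$\textbf{while }G\textbf{ do }P\textbf{ od}\ \text{ terminates a.s. from every state in }I\times\mathbb R^{e_2}$$
if and only if $\Theta$ holds throughout $I\times\mathbb R^{e_2}$. In particular, a.s. termination is decidable when $I$ is semialgebraic.

Symbolic loop bounds lead to sets $I$ of integer points. The equivalence still holds, and leaves a non-probabilistic question of arithmetic. That question is decidable if $I$ is parametrised polynomially by one natural number, since semialgebraic subsets of the line are finite unions of intervals.

The *free run* from a state iterates $P$ forever, ignoring the guard.

**Lemma 3.** The loop terminates a.s. from all states in $I\times\mathbb R^{e_2}$ iff from all these states the free run a.s. violates $G$ infinitely often.

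*Proof.* One violation suffices for termination. Conversely, the free run stays in $I\times\mathbb R^{e_2}$. By the Markov property it a.s. violates $G$ at or after every given time. ∎

## 4 Previous Approaches

The rule of [10] asks for a function with bounded differences that is bounded below whenever the outer guard holds at the loop head. It must also decrease in expectation by a fixed amount at every statement. For a loop without inner loops, the soundness proof yields an exponential tail for the running time.

**Example 1.** Consider the following loop over $\mathbb R^3$:
$$\textbf{while }x_1^2+x_2^2\ge1\textbf{ do }x:=x+\mathcal N(0,\mathrm{Id})\textbf{ od}.$$
It terminates a.s. Suppose it had finite expected running time from a state satisfying the guard. By Wald's identity, $(x_1,x_2)$ would have the same mean at the exit as at the start, which is impossible. So the loop has no DSM of any shape.

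Counting the expected number of guard violations does not settle such questions either. A Gaussian walk in $\mathbb R^4$ spends infinite expected time in the set $(x_1^2+x_2^2+x_3^2)^2<x_4^3$, yet visits it only finitely often (Section 8).

## 5 Undecidability for Discrete Noise

The Gaussian component in Definition 1 cannot be omitted.

**Theorem 2.** Let $\xi_i,\xi_i'$ be sampled independently and uniformly from $\{-1,0,1\}$. Given an integer polynomial $p$, it is undecidable whether
$$\textbf{while }p(d)=0\wedge\bigwedge_i\big(x_i<\tfrac14\vee x_i>\tfrac34\big)\textbf{ do }(x_i:=x_i+\xi_i+d_i\xi_i')_i\textbf{ od}$$
terminates a.s. from all real initial states.

*Proof.* If $d$ is an integer root of $p$ and $x=0$, the loop never terminates.

Suppose instead that $p$ has no integer root, and start with $p(d)=0$. Then some $d_i$ is not an integer. The steps of $x_i$ generate either a dense subgroup of $\mathbb R$ or $\frac1q\mathbb Z$ with $q\ge2$. A walk on the line with mean zero a.s. visits every neighbourhood of every point of its coset [5]. Hence $x_i$ a.s. enters $[\frac14,\frac34]$.

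So the loop terminates a.s. iff $p$ has no integer root, which is undecidable [18]. ∎

Adding $\mathcal N(0,\varepsilon(1+d_i^2))$ to each update, for any rational $\varepsilon>0$, brings this loop within Theorem 1.

## 6 Our Approach: An Effective Wiener Test

We first study processes in a normal form. Section 7 reduces free runs to this form.

### 6.1 Standard Processes

A standard process has a slow part $U_n$, which spreads polynomially, and a fast part $S_n$, which is refreshed every few steps.

**Definition 3 (Standard process).** Let $D$ be a diagonal $k\times k$ matrix with entries in $\{\frac12,1,\frac32,\dots\}$. Let $Q(n)$ be a polynomial matrix that is positive semidefinite for large $n$. A process $(U_n,S_n)\in\mathbb R^k\times\mathbb R^{k'}$ adapted to a filtration $(\mathcal F_n)$ is *standard* if the following conditions hold, with uniform noises.

- **(P1)** $U_0=0$, and $U_n-U_{n-1}$ is independent of $\mathcal F_{n-1}$ and is a noise of scale $Q(n)+O(\theta^n)$. The matrix $\hat Q(n)=n^{1/2-D}Q(n)n^{1/2-D}$ converges to a limit $\bar Q$. Moreover $\ell^T\bar Q\ell>0$ for every eigenvector $\ell$ of $D$.
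- **(P2)** Let $V(m,n)$ be the sum of the scales of the increments of $U$ over $(m,n]$. There is an $L$ such that, for large $n$ and $0\le m\le n-L$, the vector $(U_n,S_n)$ is the sum of an $\mathcal F_m$-measurable vector (zero if $m=0$) and an *innovation*. The innovation is independent of $\mathcal F_m$, has first component $U_n-U_m$, and is a noise of scale $\asymp\operatorname{diag}(V(m,n),\mathrm{Id})$.
- **(P3)** The tail $\sigma$-field of $(U_n,S_n)$ is trivial.

We put $Z_n=n^{-D}U_n$, and call $H=\operatorname{range}\bar Q$ the *noise space*. Note that $\hat Q(n)=\bar Q+O(n^{-1/2})$. We take $L>\deg Q$.

**Lemma 4.**

(a) For large $m$ and $J\ge L$, we have $V(m,m+J)\succ0$ and $V(m,m+2J)\preceq C\,V(m,m+J)$.

(b) For large $m$ and $n\ge m+L$, we have $n^{-D}V(m,n)n^{-D}\succeq c\,\frac{n-m}n\hat Q(n)$.

(c) For large $n$ and $0\le m\le n/2$, we have $n^{-D}V(m,n)n^{-D}\asymp\mathrm{Id}$.

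(d) The vectors $D^jv$ with $v\in H$ and $j\ge0$ span $\mathbb R^k$.

*Proof.* For $\ell\ne0$ the polynomial $\ell^TQ(n)\ell$ is non-zero, as (P1) shows when applied to the top $D$-eigencomponent of $\ell$. So $\sum_{m<j\le m+L}Q(j)$ is positive definite for large $m$, and by (A4) its least eigenvalue is at least $m^{-C}$. The errors $O(\theta^j)$ are therefore negligible, and $V(m,n)\asymp\sum_{m<j\le n}Q(j)$ for $n\ge m+L$. Now (a) and (b) follow from (2).

For $\tau\in\{0,\frac12\}$, Riemann sums give
$$n^{-D}V(\lfloor\tau n\rfloor,n)n^{-D}\to\int_\tau^1t^{D-1/2}\bar Q\,t^{D-1/2}\,dt.$$
Suppose that $\bar Qt^D\ell=0$ on an interval, or that $\bar QD^j\ell=0$ for all $j$. Then $\bar Q$ kills every eigencomponent of $\ell$, so $\ell=0$. This proves (c) and (d). ∎

By (P2), Lemma 4(c) and Lemma 1(d), the densities of $(Z_n,S_n)$ are uniformly bounded above for large $n$. They are also uniformly bounded below on each bounded set.

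### 6.2 Heavy Sets

Fix a semialgebraic family of targets $T_n\subseteq\mathbb R^k\times\mathbb R^{k'}$, indexed by real $n$. Time $n$ contributes about $\operatorname{vol}(T_n)$ expected visits, so the volume $1/n$ is critical. We record where it is attained.

**Definition 4 (Heavy set).** For $K\ge1$, the *heavy set* $F_K$ consists of the points $z\in\mathbb R^k$ such that every open ball $O\ni z$ satisfies
$$\liminf_{n\to\infty}\ n\cdot\operatorname{vol}\big(T_n\cap(O\times[-K,K]^{k'})\big)>0.$$
A set $F\subseteq\mathbb R^k$ is *large* if $F+H'$ has non-empty interior for some linear subspace $H'$ that either has dimension at most 1 or is a plane contained in $H$.

Thus a large set has codimension at most one, or has codimension two and is transversal to the noise.

**Theorem 3 (Effective Wiener test).** If some $F_K$ is large, then a.s. $(Z_n,S_n)\in T_n$ for infinitely many $n$. Otherwise this a.s. happens for only finitely many $n$. Moreover, the condition "some $F_K$ is large" is effectively first-order in $H$ and in the parameters of the family $T_n$.

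Volume is not a semialgebraic function of parameters, so we use a substitute. For $E\subseteq\mathbb R^0$ let $\beta(E)=\operatorname{vol}(E)$. For a bounded semialgebraic $E\subseteq\mathbb R^j$, with sections $E_a$ over the first coordinate, let
$$\beta(E)=\sup_{t>0}\ t\cdot\operatorname{length}\{a:\beta(E_a)\ge t\}.$$

**Lemma 5.** On a semialgebraic family, $\beta$ is a computable semialgebraic function of the parameters. We have $\beta(E)\le\operatorname{vol}(E)$. If $E\subseteq[-n,n]^j$ and $\beta(E)\le n^{-1-\varepsilon}$, then $\operatorname{vol}(E)\le C_{j,\varepsilon}\,n^{-1-\varepsilon/2}$.

*Proof.* By (A2), the sets in the definition are unions of boundedly many intervals, so their lengths are definable. The inequality $\beta\le\operatorname{vol}$ follows by induction from Markov's inequality.

Suppose that $f\ge0$ on $[-n,n]$ and $\operatorname{length}\{f\ge t\}\le b/t$ for all $t$. Integrating the distribution function gives Kolmogorov's inequality $\int f^{1-\alpha}\le\alpha^{-1}(2n)^\alpha b^{1-\alpha}$ for $0<\alpha<1$. By induction,
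$$\operatorname{vol}(E)\le\alpha^{-j}(2n)^{j\alpha}\beta(E)^{1-\alpha}.$$
Take $\alpha$ small. ∎

By (A4), a semialgebraic family $E_n$ in a fixed cube now obeys a dichotomy:
$$\text{either }\beta(E_n)\ge c/n\text{ for large }n,\quad\text{or }\operatorname{vol}(E_n)=O(n^{-1-\varepsilon})\text{ for some }\varepsilon>0.\tag{3}$$
So we may replace volume by $\beta$ in Definition 4. Hence $(F_K)_K$ is a computable semialgebraic family, and the last assertion of Theorem 3 follows.

**Lemma 6 (Heavy fibres).** Let $E_n$ be a semialgebraic family in a fixed cube of $\mathbb R^i\times\mathbb R^j$, and let $O\subseteq\mathbb R^i$ be an open ball. Suppose that
$$\liminf_n\ n\operatorname{vol}(E_n\cap(O'\times\mathbb R^j))>0$$
for every open ball $O'\subseteq O$. Then there are $c$, $n_1$ and a semialgebraic $O_0\subseteq O$ of positive volume such that the fibres satisfy $\beta(E_{n,y})\ge c/n$ for all $y\in O_0$ and $n\ge n_1$.

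*Proof.* By (A4), the ball $O$ is covered by the countably many semialgebraic sets
$$\{y\in O:\forall n\ge t.\ \beta(E_{n,y})\ge1/(tn)\}\quad\text{and}\quad\{y\in O:\forall n\ge t.\ \beta(E_{n,y})\le n^{-1-1/t}\},$$
for $t=1,2,\dots$. A set of the second kind contains no ball, by Lemma 5, Fubini's theorem and the hypothesis. So it is null by (A3). Hence a set of the first kind has positive volume. ∎

### 6.3 Large Heavy Sets Are Visited

Suppose that $F_K$ is large. For $n\ge n_1$ we will construct functions $f_n$ with values in $[0,1]$ that vanish outside $T_n$ and outside a fixed bounded set. Writing $\varphi_n=f_n(Z_n,S_n)$, they will satisfy
$$\int f_n\asymp\frac1n,\qquad\sum_{n=m+L}^N\mathbb E[\varphi_n\mid\mathcal F_m]\le C\log N\quad(n_1\le m\le N).\tag{4}$$

This suffices. Let $\Phi_N=\sum_{n=n_1}^N\varphi_n$. Then $\mathbb E\Phi_N\ge c\log N$, and
$$\mathbb E\Phi_N^2\le2\sum_m\mathbb E[\varphi_m]\,(L+C\log N)\le C(\mathbb E\Phi_N)^2.$$
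The Paley–Zygmund inequality gives $\mathbb P(\Phi_N\ge\frac12\mathbb E\Phi_N)\ge c$. Since $\Phi_N$ is at most the number of visits, infinitely many visits occur with positive probability. By (P3) this probability is 1.

***Case 1: $F_K+H'$ has interior for a subspace $H'\subseteq H$ of dimension $t\le2$.***

Choose a basis $v_i=\bar Q\ell_i$ of $H'$, and set $v_i(n)=\hat Q(n)\ell_i$. Then $v_i(n)\to v_i$. By Cauchy–Schwarz, $\hat Q(n)\succeq c\sum_{i\le t}v_i(n)v_i(n)^T$.

Complete the $v_i$ to a basis of $\mathbb R^k$ by fixed vectors $v_{t+1},\dots,v_k$, and use the coordinates
$$z=\sum_{i\le t}u_iv_i(n)+\sum_{i>t}y_iv_i.$$
These coordinate systems converge as $n\to\infty$. Let $E_n$ be the set $T_n$ in the coordinates $(y,u,s)$, cut to a fixed cube.

In the limiting coordinates, the projection of $F_K$ to $y$ has interior. So, for a large enough cube, there is a ball $O$ such that each $y\in O$ lies below a point of $F_K$ interior to the cube. Definition 4 then gives the hypothesis of Lemma 6. With $O_0$ and $c$ from that lemma, define
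$$f_n=\frac c{n\operatorname{vol}(E_{n,y})}\quad\text{at the points of }E_n\text{ with }y\in O_0,$$
and $f_n=0$ elsewhere. Then $f_n\le1$ and $\int f_n\asymp1/n$. Also $\iint f_n\,du\,ds\le c/n$ for each $y$.

Let $n\ge m+L$. By (P2), Lemma 4(b) and Lemma 1(b), the innovation of $(Z_n,S_n)$ has an independent Gaussian summand that leaves $y$ fixed. In the coordinates $(u,s)$, its covariance is $c\operatorname{diag}(\frac{n-m}n\mathrm{Id},\mathrm{Id})$. Integrating over this summand first gives
$$\mathbb E[\varphi_n\mid\mathcal F_m]\le C\Big(\frac n{n-m}\Big)^{t/2}\frac1n\le\frac C{n-m}.$$
This proves (4).

***Case 2: Case 1 does not apply.***

Then $F_K$ has dimension $k-1$, so it contains a smooth hypersurface $\mathcal M$. Every $v\in H$ is tangent to $\mathcal M$ everywhere, since otherwise $F_K+\mathbb Rv$ would have interior. Suppose that the vector field $z\mapsto Dz$ were also tangent everywhere. Then so would be the iterated Lie brackets, which are the constant fields $\pm D^jv$. This contradicts Lemma 4(d). Hence $Dz$ is transversal to $\mathcal M$ at some point $z^0\ne0$.

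After permuting coordinates and changing a sign, assume $z^0_1>0$. On the half-space $z_1>0$ use the semialgebraic coordinates
$$z=\tau^{-D}(1,y),\qquad\tau>0,\quad y\in\mathbb R^{k-1}.$$
The $\tau$-lines are tangent to $Dz$. So the projection of $\mathcal M$ to $y$ is open near $z^0$. Let $E_n$ be the set $T_n$ in the coordinates $(y,\tau,s)$, cut to $\tau\in[1/K',K']$ and $|y|,|s|\le K'$. For large $K'$, Lemma 6 applies as before.

Now use the definition of $\beta$, with (A1) and (A2). For $y\in O_0$ and $n\ge n_1$ we can choose semialgebraically an interval $[a_n(y),a_n(y)+b_n(y)]\subseteq[1/K',K']$ such that, for $\tau$ in this interval,
$$\operatorname{vol}(E_{n,y,\tau})\ge\frac c{n\,b_n(y)}.$$
These volumes are bounded, so $nb_n(y)\ge c'>0$.

For fixed $y$, (A4) gives $n\,\partial_na_n\to0$, and $b_{n'}\asymp b_n$ for $n\le n'\le4n$. By countable additivity we may shrink $O_0$, keeping its volume positive, and increase $n_1$ so that the second estimate is uniform and $|\partial_na_n|\le1/(8K'n)$. Define
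$$f_n=\frac c{n\,b_n(y)\operatorname{vol}(E_{n,y,\tau})}\quad\text{on }E_n,\text{ for }y\in O_0\text{ and }\tau\in[a_n,a_n+b_n],$$
and $f_n=0$ elsewhere. Then $f_n\le1$. The marginal $\bar f_n(z)=\int f_n(z,s)\,ds$ equals $c/(nb_n)$ on the chosen intervals, so $\int f_n\asymp1/n$.

We claim that
$$\sum_{m\le n\le4m}\bar f_n(n^{-D}u)\le C\qquad\text{for all }u\in\mathbb R^k\text{ and }m\ge n_1.\tag{5}$$
If some term is non-zero, then $u=\tau_0^{-D}(1,y)$ with $y\in O_0$ and $\tau_0\ge1/(4mK')$. The point $n^{-D}u$ has coordinates $(y,n\tau_0)$. On $[m,4m]$, the function $n\mapsto n\tau_0-a_n$ has derivative at least $1/(8mK')$. So it lies in $[0,b_n]$ for at most $C(mb_m+1)\le Cmb_m$ integers $n$. Each of them contributes at most $C/(mb_m)$, which proves (5).

Let $L\le J\le m$ and $V_J=V(m,m+J)$. For $J\le n-m\le2J$, Lemma 4(a) gives $V(m,n)\asymp V_J$. By Lemma 1(d), the density of the innovation at $(u,s)$ is then at most $C\psi_J(u)$, where
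$$\psi_J(u)=(\det V_J)^{-1/2}(1+|V_J^{-1/2}u|)^{-k-1}.$$
This bound does not depend on $n$, and $\int\psi_J\le C$. By (5),
$$\sum_{J\le n-m\le2J}\mathbb E[\varphi_n\mid\mathcal F_m]\le C\int\psi_J(u)\sum_{m\le n\le4m}\bar f_n\big(n^{-D}(U_m+u)\big)\,du\le C.$$
The range $L\le n-m\le m$ is covered by $O(\log m)$ values of $J$. For $n>2m$, the innovation of $(Z_n,S_n)$ has bounded density by Lemma 4(c), so $\mathbb E[\varphi_n\mid\mathcal F_m]\le C/n$. Summing proves (4).

### 6.4 Small Heavy Sets Are Avoided

Suppose that no $F_K$ is large. Use orthonormal coordinates on $\mathbb R^k$ in which $H$ is a coordinate subspace. For $0<\delta<1$, put $\delta_i=\sqrt\delta$ for the coordinates of $H$ and $\delta_i=\delta$ for the others. Let
$$\mathcal B_\delta=\prod_i[-\delta_i,\delta_i],\qquad F_K'=F_K\cap[-2K,2K]^k.$$

**Lemma 7.** $\operatorname{vol}(F_K'+\mathcal B_\delta)\le CK^k\delta^{3/2}$, with $C$ independent of $K$ and $\delta$.

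*Proof.* Take a grid of closed boxes with side lengths $\delta_i$. For a set $\mathcal J$ of coordinates, a *$\mathcal J$-flat* is an affine subspace in which these coordinates are free and the others have fixed grid values.

If $\prod_{i\in\mathcal J}\delta_i>\delta^{3/2}$, then $\mathcal J$ is empty, a singleton, or a pair of coordinates of $H$. As $F_K$ is not large, its projection along such a $\mathcal J$ is null. After a generic translation of the grid, no flat of these types meets $F_K'$.

For a box meeting $F_K'$, take a face of least dimension that meets $F_K'$. The set $F_K'$ avoids the relative boundary of this face. So the face contains a whole connected component of the intersection of $F_K'$ with the flat that the face spans.

By (A2), each flat has boundedly many such components, and each component accounts for at most $2^k$ boxes. At most $CK^k/\prod_{i\notin\mathcal J}\delta_i$ flats of type $\mathcal J$ meet $[-2K,2K]^k$. So the boxes meeting $F_K'$ have total volume at most $CK^k\delta^{3/2}$. Together with their neighbours they cover $F_K'+\mathcal B_\delta$. ∎

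From now on let $\delta=K^{-2k-8}$. We bound the probability of a visit during $[N,2N]$, treating visits far from $F_K$ and near $F_K$ separately.

***Visits far from $F_K$.*** Let $T'_{n,K}$ consist of the points $(z,s)\in T_n\cap[-K,K]^{k+k'}$ with $\operatorname{dist}(z,F_K)\ge\delta$. For fixed $K$, the admissible $z$ form a compact set disjoint from $F_K$. By (3) and compactness, $n\operatorname{vol}(T'_{n,K})\to0$.

The threshold beyond which $n\beta(T'_{n,K})\le1/K$ is a semialgebraic function of $K$. By (A4), it is less than $K^a$ for some $a\ge1$ and all large $K$. Set $K=N^\varepsilon$, where $\varepsilon>0$ is so small that $K^a\le N$ and $\delta\ge N^{-1/2}$.

For large $N$ and $N\le n\le2N$ we get $\beta(T'_{n,K})\le n^{-1-\varepsilon/2}$. By Lemma 5 and the density bound, the probability that $(Z_n,S_n)\in T'_{n,K}$ for some $n\in[N,2N]$ is $O(N^{-\varepsilon/4})$.

***Visits near $F_K$.*** Cover $[N,2N]$ by $O(1/\delta)$ intervals $[m,m+\delta N]$ with integer $m\in[N,2N]$. For $n$ in such an interval,
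$$Z_n-Z_m=(n^{-D}m^D-\mathrm{Id})Z_m+n^{-D}(U_n-U_m).$$
The last term is a noise of scale
$$\sum_{m<j\le n}\frac1j(j/n)^D\hat Q(j)(j/n)^D+O(\theta^N)=\alpha\bar Q+O(\delta^2),\qquad0\le\alpha\le\delta.$$
Apply Lemma 1(c) with a large exponent. Outside an event of probability $O(1/N)$, all these terms lie in $K\mathcal B_\delta$, and $(Z_n,S_n)\in[-K,K]^{k+k'}$ for all $n\in[N,2N]$.

Outside that event, the first term above is $O(K\delta)$. A visit to $T_n\setminus T'_{n,K}$ then forces
$$Z_m\in F_K'+CK\mathcal B_\delta\subseteq F_K'+\mathcal B_{C^2K^2\delta}.$$
By Lemma 7 and the density bound, this has probability $O(K^{k+3}\delta^{3/2})$. Summing over the intervals gives $O(K^{k+3}\delta^{1/2})=O(1/K)$.

Altogether, a visit during $[N,2N]$ has probability $O(N^{-\varepsilon/4})$. This is summable over $N=2^i$, and the Borel–Cantelli lemma completes the proof of Theorem 3. ∎

## 7 The Algorithm

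We now prove Theorem 1. Fix an initial state $(d,x)$ with $d\in I$, and consider its free run. An *exponential polynomial* is a finite sum $\sum_\lambda p_\lambda(n)\lambda^n$ with polynomials $p_\lambda$ and bases $\lambda>0$.

***Step 1: Unrolling.*** Choose $t$ such that $A^t$ and $B^t$ have only non-negative real eigenvalues. Pack the data vectors at times $tn-t+1,\dots,tn$ into one vector, padding with zeros when $n=0$. The packed vector obeys a linear recurrence whose eigenvalues are those of $A^t$ and possibly 0. Replace the guard by the conjunction of the $t$ guards, and subtract the mean. Reusing the letter $A$, we obtain
$$X_0=0,\qquad X_n=AX_{n-1}+\eta_n\in\mathbb R^e,$$
with independent uniform noises $\eta_n$ and a time-dependent guard $G_n(X_n)$.

For large $n$, the scales of $\eta_n$ and the coefficients of the polynomials in $G_n$ are exponential polynomials. Their bases are algebraic numbers, and their coefficients are polynomials in $(d,x)$.

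***Step 2: Sorting the directions.*** Split $\mathbb R^e$ into invariant subspaces on which $A$ is nilpotent and invertible, respectively. The first component $R_n$ of $X_n$ depends only on the last $e$ noises. Write the second component as $A^nY_n$. Then $Y_n$ has independent increments.

For a linear functional $\ell$, let $\sigma_\ell(j)$ be the scale of $\ell(Y_j-Y_{j-1})$. For large $j$ this is an exponential polynomial. Call its largest base the *rate* of $\ell$, with rate 0 if it is eventually zero. Since $\sqrt{\sigma_\ell(j)}$ is a seminorm in $\ell$, the functionals of rate at most $\lambda$ form a subspace.

Functionals with $\sigma_\ell(j)=0$ for all $j\ge1$ vanish on $Y_n$, and we discard them. Choose a basis of the remaining functionals adapted to the rates, and let $\mathcal L_\lambda$ be the span of its members of rate $\lambda$. This splits $Y_n$ into

- $W_n$, the coordinates of rate less than 1;
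- $U_n$, the coordinates of rate 1;
- $Y_n^+$, the coordinates of rate greater than 1.

In $\mathcal L_1$, choose the basis adapted further to the degree of the polynomial part of $\sigma_\ell$. If the $i$-th member has degree $a_i$, put $D_{ii}=(a_i+1)/2$.

The increments of $W_n$ have exponentially small second moments. So $W_n$ converges to a limit $W$, and a.s. $|W_n-W|=O(\theta^n)$.

***Step 3: Normalising the fast part.*** Let $\mathbb K$ be the field of quotients of exponential polynomials, ordered by eventual sign. The scale of $(Y_n^+,R_n)$ is a positive semidefinite matrix over $\mathbb K$. Gaussian elimination writes it as $M(n)M(n)^T$, where $M(n)$ has full column rank for large $n$. Each column of $M(n)$ is a vector over $\mathbb K$ times the square root of a positive element of $\mathbb K$.

Define $S_n$ by $(Y_n^+,R_n)=M(n)S_n$. It is a noise of scale $\mathrm{Id}$.

**Proposition 1.** The process $(U_n,S_n)$ is standard.

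The proof is in Appendix A. The next lemma lets us treat $W$ as a parameter.

**Lemma 8.** For large $n_2$, let $\Omega=(Z_n,S_n)_{n\ge n_2}$. The law of $(W,\Omega)$ has the same null sets as the product of Lebesgue measure and the law of $\Omega$.

*Proof.* Choose $j$ such that $Y_j$ has positive definite scale, and hence an everywhere positive density. Let $\mathcal H$ be generated by $U_j$, $Y_j^+$ and the noises after time $j$. If $n_2\ge j+e$, then $\Omega$ and $W-W_j$ are $\mathcal H$-measurable. Given $\mathcal H$, the vector $W_j$ has an everywhere positive density, and therefore so does $W$. ∎

***Step 4: Removing the exponentials.*** Express each polynomial $p$ in $G_n$ in terms of $(W_n,Z_n,S_n)$. Each non-zero coefficient is, up to sign, the square root of an element of $\mathbb K$. It therefore has the form $\lambda^n(\pm\sqrt{\varrho(n)}+O(\theta^n))$, with $\varrho$ a non-zero rational function.

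Divide $p$ by the largest $\lambda^n$ that occurs, and delete all exponentially small terms. This leaves a non-zero polynomial $\hat p(n;w,z,s)$ whose coefficients are semialgebraic in $n$. If $p$ is eventually the zero polynomial, put $\hat p=0$. Let $T_n(w)$ be the set of $(z,s)$ at which the guard fails after each $p$ is replaced by $\hat p(n;w,z,s)$.

**Lemma 9.** Almost surely, for all large $n$, the guard $G_n(X_n)$ fails iff $(Z_n,S_n)\in T_n(W)$.

*Proof.* Consider a non-zero $\hat p$. A.s., $|(Z_n,S_n)|\le n$ for large $n$. So $\lambda^{-n}p(X_n)$ differs from $\hat p(n;W,Z_n,S_n)$ by an exponentially small amount.

Take a non-zero coefficient of $\hat p$, viewed as a polynomial in $(z,s)$. By (A4), after division by a suitable power of $n$ it converges to a non-zero polynomial in $w$. For almost every $w$, this coefficient therefore eventually exceeds a fixed negative power of $n$ in modulus. By (1) and the density bound, for large $a$,
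$$\mathbb P\big(|\hat p(n;w,Z_n,S_n)|\le n^{-a},\ |(Z_n,S_n)|\le n\big)=O(n^{-2}).$$
So a.s. $|\hat p(n;w,Z_n,S_n)|>n^{-a}$ for large $n$. By Lemma 8 this also holds with $w=W$. Hence $p$ and $\hat p$ eventually have the same sign. ∎

***Step 5: The formula.*** Call $w$ *good* if some heavy set of the family $T_n(w)$ is large. Theorem 3 and Lemmas 8 and 9 show that
$$\mathbb P(\text{the free run violates }G\text{ infinitely often})=\mathbb P(W\text{ is good}).$$
The law of $W$ is equivalent to Lebesgue measure, and the good $w$ form a semialgebraic set. So this probability is 1 iff the set of $w$ that are not good has empty interior. Let $\Theta(d,x)$ be this last statement.

*Proof of Theorem 1.* Steps 1–4 use only the guard and the summary. They perform boundedly many arithmetic operations and sign tests on the coefficients of exponential polynomials, and choose bases of first-order definable subspaces.

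Run these steps with $(d,x)$ symbolic, branching on every test and using (A1) for the choices. This partitions the initial states into finitely many computable semialgebraic pieces. On each piece, $k$, $k'$ and $D$ are constant, and $H$ and $T_n(w)$ are given by fixed formulas. A step can be undefined only when $d\notin I$, and there we set $\Theta$ to false.

By Theorem 3, $\Theta$ is first-order on each piece, and we eliminate its quantifiers. Lemma 3 completes the proof. ∎

**Remark (A single initial state).** Suppose that $\mu$ and $\Sigma\succ0$ are constant and $G$ involves only $x$. One step then has an everywhere positive density. If any state has positive probability of non-termination, then such states form a set of positive volume. Every state satisfying $G$ reaches that set with positive probability. So Theorem 1 also decides a.s. termination from a given state.

## 8 Examples

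Table 1 applies the test by hand. All samples are standard Gaussians, and $y$ ranges over the non-negative integers.

| Body | Exit condition | Volume of $T_n$ in a large cube | $F_K$ | A.s. terminating |
|---|---|---|---|---|
| one step in $\mathbb R^3$ | $x_1^2+x_2^2<1$ | $n^{-1}$ | line | yes |
| one step in $\mathbb R^3$ | $(x_1^2+x_2^2)(1+x_3^2)<1$ | $n^{-3/2}$ | empty | no |
| one step in $\mathbb R^4$ | $(x_1^2+x_2^2+x_3^2)^2<x_4^3$ | $n^{-3/8}$ | half-line | no |
| $x:=x+v;\ v:=v+\xi$ | $x^2<v^2$ | $n^{-1}$ | line | yes |
| $x:=x+v;\ v:=v+\xi$ | $x^2<1$ | $n^{-3/2}$ | empty | no |
| $y$ steps in $\mathbb R^2$; $y:=y+1$ | $x_1^2+x_2^2<y$ | $n^{-1}$ | point | yes |
| $y$ steps in $\mathbb R^2$; $y:=y+1$ | $x_1^2+x_2^2<1$ | $n^{-2}$ | empty | no |

*Table 1. Volumes are given up to constant factors.*

In row 3 the volumes are not summable, but the heavy set has codimension three. In row 4 we have $D=\operatorname{diag}(\frac32,\frac12)$, and the heavy set is the noise space itself, so Case 2 of Section 6.3 is needed. Rows 6 and 7 have an inner loop, and $D=\mathrm{Id}$.

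**Example 2.** Consider Program 1 of [10], with the sample $r$ replaced by $\rho$ plus a noise of scale $\sigma^2>0$:
$$\textbf{while }x\ge1\textbf{ do for }i=1..y+1\textbf{ do }x:=x+r\textbf{ od};\ y:=2y;\ x:=x-1\textbf{ od}.$$
Lemma 2 gives $\mu=\rho(y+1)-1$ and $\Sigma=\sigma^2(y+1)$.

For $y\ge1$ we have $k=0$ and $k'=1$. The target $T_n$ is the whole line if $\rho<0$, a half-line if $\rho=0$, and empty if $\rho>0$. For $y=0$ the loop is a walk with mean $\rho-1$. So the program terminates a.s. from all states iff $\rho\le0$. This includes the case in which the inner loop has no drift.

## 9 Related Works

***Supermartingale-based approaches.*** Descent supermartingales [10] and lexicographic supermartingales [1, 22] give efficient sufficient conditions. They allow non-determinism and data-dependent branching in the body, which our summaries do not. The rule of [19] reaches some programs with infinite expected running time, and the rule of [17] is complete. Neither is a decision procedure.

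***Decidable classes.*** The study of linear loops goes back to Tiwari [23]. Frohn, Hark and Giesl [7] decide termination of triangular weakly non-linear loops over the reals. Theorem 1 contains this as its noise-free case, and we follow their use of closed forms and dominant terms.

For probabilistic loops, [9] treats constant increments under one linear inequality. The paper [20] decides finite expected running time for two commuting diagonalisable updates under linear guards. The methods of [21, 24] give sufficient conditions for polynomial loops.

***Comparison with [15, 16].*** Kordabad et al. give spectral conditions for almost-sure reachability in noisy linear systems. They allow arbitrary complex eigenvalues, but consider bounded open targets containing the origin. Our exit regions may be unbounded and arbitrarily thin, so the answer depends on their geometry.

***Potential theory.*** Wiener's test for random walks is due to Itô and McKean [11]. A criterion for Kolmogorov-type diffusions is given in [8]. Such tests are infinite series of capacities, and do not by themselves yield algorithms.

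The closest result in spirit is that of Kaiser [12]: the Dirichlet-regular boundary points of a bounded subanalytic domain form a subanalytic set. It concerns Brownian motion near a point. We treat discrete time at infinity, where thin sets can be jumped over, and allow degenerate noise.

Our second-moment argument is classical [14]. The bracket argument in Case 2 follows Hörmander's condition, and Lemma 7 is an anisotropic form of Vitushkin's covering bound [26].

## 10 Conclusion

For loops with solvable summaries, a.s. termination under any polynomial guard is equivalent to a computable side condition on the summary. The procedure relies on quantifier elimination, and we claim no bound on its complexity.

Three extensions remain open here: non-deterministic bodies, non-linear updates of the random variables, and eigenvalues without real powers. The last already raises Diophantine questions for loops without noise [25].

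## Appendix A: Proof of Proposition 1

Let $\mathcal F_n$ be generated by $\eta_1,\dots,\eta_n$, and let $\mathcal L=\bigoplus_{\lambda\ge1}\mathcal L_\lambda$.

***Condition (P1).*** Take $\ell\in\mathcal L_\lambda$ and $\ell'\in\mathcal L_\nu$ with $\lambda,\nu\ge1$. By Cauchy–Schwarz, the scale matrix of $Y_j-Y_{j-1}$ pairs them to
$$(\lambda\nu)^{j/2}\big(Q^+(j)[\ell,\ell']+O(\theta^j)|\ell||\ell'|\big),$$
where $Q^+(j)$ is a symmetric polynomial matrix on $\mathcal L$. Its least eigenvalue is semialgebraic in $j$, and is at least $-O(\theta^j)$ at integers. By (A4), $Q^+(j)\succeq0$ for large $j$. By the choice of basis, $Q^+(j)[\ell,\ell]$ is a non-zero polynomial for every non-zero $\ell\in\mathcal L_\lambda$.

Let $Q$ be the block of $Q^+$ on $\mathcal L_1$. By Cauchy–Schwarz, $\deg Q_{ii'}\le(a_i+a_{i'})/2$, so $\hat Q(n)$ converges. For an eigenvector $\ell$ of $D$ with eigenvalue $(a+1)/2$, the polynomial $\ell^TQ(n)\ell$ has degree exactly $a$. Hence $\ell^T\bar Q\ell>0$.

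***Condition (P2).*** Consider a set $J$ of times and a functional $\ell$ on $(U_n,Y_n^+,R_n)$. Let $\|\ell\|_J^2$ be the scale of the contribution to $\ell$ of the noises $\eta_j$ with $j\in J$. Then $\|\cdot\|_J$ is a seminorm. For $\ell\in\mathcal L$ we have $\|\ell\|_J^2=\sum_{j\in J}\sigma_\ell(j)$.

For $\ell=\sum_\lambda\ell_\lambda\in\mathcal L$, put
$$\sigma_\ell^*(j)=\sum_{\lambda,\nu}(\lambda\nu)^{j/2}Q^+(j)[\ell_\lambda,\ell_\nu].$$
Then
$$|\sigma_\ell(j)-\sigma_\ell^*(j)|\le C\theta^j\sum_\lambda\lambda^j|\ell_\lambda|^2.\tag{6}$$

Let $\mathcal E$ be the span of the sequences $j^a(\lambda\nu)^{j/2}$ with $0\le a\le\deg Q^+$, and let $r=\max(1,\dim\mathcal E)$. Set $L=r+e$, $J=(n-L,n-e]$ and $J'=(n-L,n]$. We claim that, for large $n$,
$$\|\ell_1\|_{J'}+\sum_{\lambda>1}\|\ell_\lambda\|_{(0,n]}\le C\|\ell\|_J.\tag{7}$$

A sequence in $\mathcal E$ is determined by $r$ consecutive values, so $\sigma\mapsto\sum_{j\in J}|\sigma(j)|$ is a norm on $\mathcal E$. The projection of $\mathcal E$ onto the terms with a given base commutes with shifts. Its operator norm therefore does not depend on $n$.

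Let $\lambda$ be the largest rate with $\ell_\lambda\ne0$. Projecting $\sigma_\ell^*$ onto base $\lambda$ gives $\sigma^*_{\ell_\lambda}$. So $\sum_J\sigma^*_{\ell_\lambda}\le C\sum_J\sigma^*_\ell$. For large $j$ we also have $\sigma^*_{\ell-\ell_\lambda}\le2\sigma^*_\ell+2\sigma^*_{\ell_\lambda}$. Descending through the rates, we obtain
$$\sum_{j\in J}\sigma^*_{\ell_\lambda}(j)\le C\sum_{j\in J}\sigma^*_\ell(j)\qquad\text{for every }\lambda.\tag{8}$$

The polynomial matrix $\sum_{j\in J}Q^+(j)$ is positive definite on $\mathcal L_\lambda$ for large $n$. By (A4),
$$\sum_{j\in J}\sigma^*_{\ell_\lambda}(j)\ge n^{-C}\lambda^n|\ell_\lambda|^2.\tag{9}$$
By (8) and (9), the error (6) is negligible on $J'$. For $\lambda>1$, the error for $\ell_\lambda$ is also negligible when summed over all $j\le n$, because $\sum_{j\le n}(\theta\lambda)^j$ is exponentially smaller than $\lambda^n$.

Finally, put $\pi(j)=Q^+(j)[\ell_\lambda,\ell_\lambda]$. Interpolation at the points of $J$ gives
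$$|\pi(j)|\le C(1+|n-j|)^r\sum_{i\in J}\pi(i).$$
Multiply by $\lambda^j$. Sum over $j\in J'$ if $\lambda=1$, and over $j\le n$ if $\lambda>1$. In either case the result is at most $C\sum_J\sigma^*_{\ell_\lambda}$. Together with (8), this proves (7).

Now write a functional on $(U_n,Y_n^+,R_n)$ as $\tilde\ell=\ell+\ell_R$, with $\ell=\ell_1+\ell^+\in\mathcal L$. The noises in $J$ do not affect $R_n$, so $\|\ell\|_J\le\|\tilde\ell\|_{J'}$. By (7) and the triangle inequality, $\|\ell_R\|_{J'}\le C\|\tilde\ell\|_{J'}$. The noises before $J'$ do not affect $R_n$ either. Using (7) again,
$$\|\ell^++\ell_R\|_{(0,n]}\le C\|\tilde\ell\|_{J'}.$$

View $\tilde\ell$ as a functional $(\ell_1,\ell_S)$ on $(U_n,S_n)$. Since $S_n$ has scale $\mathrm{Id}$, the left side equals $|\ell_S|$. So, for $m\le n-L$,
$$|\ell_S|\le C\|\tilde\ell\|_{(m,n]},\qquad\|\ell_1\|_{(m,n]}\le\|\tilde\ell\|_{(m,n]}+|\ell_S|,\qquad\|\tilde\ell\|_{(m,n]}\le\|\ell_1\|_{(m,n]}+|\ell_S|.$$
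Thus $\|\tilde\ell\|^2_{(m,n]}\asymp\ell_1^TV(m,n)\ell_1+|\ell_S|^2$, which is (P2).

***Condition (P3).*** Let $\mathcal A$ be a tail event, and put $\tilde Y_n=(U_n,Y_n^+)$. From time $n+e$ on, the process is a function of $\tilde Y_n$ and the noises after time $n$. So $\mathbb P(\mathcal A\mid\mathcal F_n)=h_n(\tilde Y_n)$ for some function $h_n$ with values in $[0,1]$. For $m<n$ it follows that
$$\mathbb P(\mathcal A\mid\mathcal F_m)=g_{m,n}(\tilde Y_m),\qquad g_{m,n}(y)=\mathbb E\,h_n(y+\tilde Y_n-\tilde Y_m).$$

Every non-zero $\ell\in\mathcal L$ has $\sum_j\sigma_\ell(j)=\infty$. By monotonicity and compactness, the least eigenvalue of the scale of $\tilde Y_n-\tilde Y_m$ tends to infinity with $n$. A fixed translation of its Gaussian summand therefore changes its law by $o(1)$ in total variation. Hence $g_{m,n}(y)-g_{m,n}(0)\to0$ for every $y$.

So $\mathbb P(\mathcal A\mid\mathcal F_m)$ is a.s. constant for every $m$. Lévy's zero–one law gives $\mathbb P(\mathcal A)\in\{0,1\}$. ∎
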